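\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A counterexample to the combinatorial Grassmannian conjecture in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The combinatorial Grassmannian conjecture predicts that the rank $r$ strong images of a realizable oriented matroid of rank $n$ form a poset with the homotopy type of the Grassmannian of $r$-planes in $\R^n$. This is a theorem for $r \le 2$, and for $r=3$ when the oriented matroid is free. We show that it fails for $r=3$ and every $n \ge 5$, even for uniform oriented matroids. The poset can be disconnected, and every finite simplicial complex is a homotopy retract of a union of components that the real Grassmannian does not meet.
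\end{abstract}

\section{Introduction}

Let $M$ be an oriented matroid of rank $n$. The oriented matroids of rank $r$ all of whose covectors are covectors of $M$ are partially ordered by weak maps. This poset, regarded as a space through its order complex, is the \emph{combinatorial Grassmannian} $\mc G(r,M)$. MacPherson, Mn\"ev and Ziegler \cite{MZ93} conjectured that for realizable $M$ it is homotopy equivalent to the real Grassmannian $G(r,\R^n)$.

Babson \cite{Bab93} proved the conjecture for $r \le 2$. For $r=n-1$ it amounts to the extension space conjecture, which Sturmfels and Ziegler \cite{SZ93} proved for strongly Euclidean oriented matroids, and which Liu \cite{Liu16} disproved by a probabilistic construction in which $n$, and hence $r$, is very large. For $r=3$, Dobbins \cite{Dob25} recently proved the conjecture when $M$ is free. To our knowledge the general case $r=3$ has remained open, with failure known only when realizability is dropped \cite{MR93,MZ93}. We settle it in the negative. Thus Babson's theorem is sharp: the conjecture holds for all realizable $M$ when $r \le 2$, and not when $r=3$. It already fails for $n=5$.

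Geometrically, a realization of $M$ is a hyperplane arrangement in $\R^n$. Every three-dimensional subspace cuts out an element of $\mc G(3,M)$, which we call a \emph{linear image}. A general element of $\mc G(3,M)$ is a pseudoline arrangement each of whose faces occurs somewhere in the hyperplane arrangement, with no requirement that one subspace should meet all of these faces. The conjecture would imply that such an arrangement can always be deformed into a linear image. We find arrangements that cannot. Some of them are even arrangements of straight lines.

Two other lines of work put the result in context.

\paragraph{Pseudoline arrangements}

Rank three is usually the well-behaved case. Uniform oriented matroids of rank three are connected by mutations \cite{Rin56}, while Gu and Knauer \cite{GK26} have shown that this fails in every rank at least seven. Dobbins's theorem says that the poset of all oriented matroids of rank three on a fixed set, the \emph{MacPhersonian}, has the expected homotopy type. Our result shows that this good behavior is lost once the faces of the arrangement are required to come from a given realizable oriented matroid. A precedent in a related setting is the counterexample of Rambau and Ziegler \cite{RZ96} to the generalized Baues conjecture, which is a projection of a five-dimensional polytope onto a polygon.

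\paragraph{Universality}

Mn\"ev \cite{Mne88} showed that realization spaces in rank three can have the homotopy type of any finite complex. These spaces are the strata of the real Grassmannian, and Dobbins's theorem shows that their complexity does not affect the homotopy type of the MacPhersonian. For $\mc G(3,M)$, we show that arbitrary topology appears in the poset itself.

\vspace{12pt}

Our configuration lives in $\R^3 \times \R^{n-3}$. It consists of a fine net of vectors in $\R^3 \times 0$, called the frame, and of several classes of vectors, each lying in a translate of $\R^3 \times 0$. Certain triples of vectors from different classes are linearly dependent. A slight modification and perturbation then puts everything in general position. Recall that $X$ is a \emph{homotopy retract} of $Y$ if the identity of $X$ factors through $Y$ up to homotopy.

\begin{thm} \label{main}
Let $n \ge 5$ and let $\Delta$ be a nonempty finite simplicial complex. There are a realizable uniform oriented matroid $M$ of rank $n$ and a union $\mc C$ of connected components of $\mc G(3,M)$ such that $\mc C$ contains no linear image and $\Delta$ is a homotopy retract of $\mc C$. In particular, $\mc G(3,M)$ is disconnected, and so is not homotopy equivalent to $G(3,\R^n)$.
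\end{thm}

The frame forces any strong image that preserves it to be approximately a real configuration in $\R^3$, in which each class has been moved by a translation. The dependent triples impose polynomial equations on these translations. We arrange that the equations have solutions that are close to those coming from linear images but are separated from them. Closeness makes these solutions strong images, and separation traps them in components of their own. As in earlier disconnectedness proofs \cite{RZ96,Liu16}, the trap consists of several conditions, each of which persists as long as the others do. The complex $\Delta$ is then encoded by arithmetic gadgets in the tradition of von Staudt and Mn\"ev \cite{Mne88}. We do not estimate the number of elements of $M$, and we make no claim about $n=4$.

Section~\ref{sec:om} recalls what we need about oriented matroids and introduces frames. Section~\ref{sec:main} contains the construction and the proof.

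\section{Oriented matroids} \label{sec:om}

Our reference for the standard facts below is \cite[Chpt.\ 3 and Sec.\ 7.7]{BLSWZ}.

\subsection{Basic definitions}

We describe an oriented matroid $N$ by its set of covectors, and write $N|_K$ for its restriction to a subset $K$. Sign vectors are ordered coordinatewise by $0<+$ and $0<-$. The covectors of the oriented matroid of a vector configuration $(v_e)$ are the sign vectors $(\sign \ip{v_e}{z})$, and we say that $z$ \emph{gives} this covector. An oriented matroid of rank $n$ is \emph{uniform} if any $n$ of its elements form a basis.

We use three properties of signed circuits $C$ and $D$.
\begin{enumerate}
\item[(C1)] \emph{Orthogonality.} For every covector $X$, the products $C(e)X(e)$ either all vanish or take both signs.
\item[(C2)] \emph{Strong elimination.} If $C(e)=-D(e) \ne 0$, $C(x)=+$ and $D(x) \ne -$, there is a circuit $C'$ with $C'(e)=0$ and $C'(x)=+$, each of whose nonzero entries agrees with the corresponding entry of $C$ or of $D$.
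\item[(C3)] \emph{Conformal decomposition.} Let $D \circ C$ equal $D$ on the support of $D$ and equal $C$ elsewhere. Every element in the support of $D \circ C$ is in the support of some circuit $C' \le D \circ C$.
\end{enumerate}

\subsection{Strong images and weak maps}

Let $M$, $N$ and $N'$ be oriented matroids on the same set. We call $N$ a \emph{strong image} of $M$ if every covector of $N$ is a covector of $M$. A strong image of the same rank as $M$ is equal to $M$.

There is a \emph{weak map} $N \weak N'$ if for every covector $X'$ of $N'$ there is a covector $X \ge X'$ of $N$. If $N$ and $N'$ have the same rank, this is equivalent to saying that, up to a global sign, the chirotope of $N'$ is obtained from that of $N$ by setting some values to zero \cite[Prop.\ 7.7.5]{BLSWZ}. In particular, if spanning configurations in $\R^3$ with oriented matroid $N$ converge to a spanning configuration with oriented matroid $N'$, then $N \weak N'$.

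The poset $\mc G(3,M)$ consists of the rank three strong images of $M$, with $N \ge N'$ if $N \weak N'$. A subset is a union of components exactly when it is closed under passing to comparable elements. Given a realization of $M$ in $\R^n$, a \emph{linear image} is the oriented matroid of its image under a linear surjection $\R^n \to \R^3$.

\begin{prop} \label{linear}
If $n>3$, the linear images of a realization of $M$ lie in a single component of $\mc G(3,M)$.
\end{prop}

\begin{proof}
If a surjection has linear image $N'$, then every nearby surjection has a linear image $N$ with $N \weak N'$. So the component is a locally constant function on the space of surjections, which is connected.
\end{proof}

\subsection{Frames}

A \emph{frame} is a finite set $K$ of at least three unit vectors in $\R^3$, any three of which are linearly independent. An oriented matroid $N$ of rank three whose ground set contains $K$ is \emph{framed} if $N|_K$ is the oriented matroid of $K$. A covector $X$ of $N$ \emph{lies over} a unit vector $\ell$ if $X(\kappa)=\sign\ip{\kappa}{\ell}$ for all $\kappa \in K$. If $N$ is framed, then some covector lies over each $\ell$, and each nonzero covector lies over some $\ell$. We call $\ell$ \emph{generic} if it is orthogonal to no vector of $K$.

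A fine enough frame assigns an approximate position to every other element, whether or not $N$ is realizable.

\begin{prop} \label{frame}
Let $\eta>0$ and let $Y$ be a finite set of nonzero vectors in $\R^3$. There is a frame $K$ with the following properties.
\begin{enumerate}
\item[(a)] No vector of $Y$ lies in the span of two vectors of $K$.
\item[(b)] Every unit vector is within $\eta$ of a vector of $K$.
\item[(c)] To each framed $N$ and each non-loop $x \notin K$ of $N$ one can assign a unit vector $p_x(N)$ such that $X(x)=+$ whenever $X$ lies over a unit vector $\ell$ with $\ip{p_x(N)}{\ell}>\eta$.
\item[(d)] If $N$ is realized by $K$ together with further vectors, then $p_x(N)$ is within $\eta$ of the unit vector in the direction of the vector representing $x$.
\end{enumerate}
\end{prop}

Applying (c) to $-X$, we also get $X(x)=-$ whenever $\ip{p_x(N)}{\ell}<-\eta$.

\begin{proof}
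Start with a generic tetrahedron containing the origin in its interior. To \emph{bisect} a triangle $\kappa_1\kappa_2\kappa_3$ is to replace it by $\kappa\kappa_2\kappa_3$ and $\kappa_1\kappa\kappa_3$, where $\kappa$ is an interior point of the side $\kappa_1\kappa_2$. The barycentric subdivision of a triangle can be obtained by five bisections. So finitely many bisections cut the faces of the tetrahedron into triangles, in the cone over each of which any two unit vectors are less than $\eta/2$ apart.

Now carry out the same bisections, each with a new vertex of its own that is moved slightly off the side, so that
\begin{equation} \label{bisect}
\kappa=\lambda_1\kappa_1+\lambda_2\kappa_2-\lambda_3\kappa_3 \qquad \text{with } \lambda_1,\lambda_2,\lambda_3>0.
\end{equation}
Each new vertex can be chosen from an open set, so we may keep any three vertices independent and ensure (a). Let $K$ be the set of all vertices, scaled to unit length. If the displacements are small, then (b) holds, and any two unit vectors in the cone over a final triangle are less than $\eta$ apart.

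Let $N$ be framed and let $x \notin K$ be a non-loop. Say that a triple $T \subseteq K$ \emph{holds} $x$ if $N$ has a circuit $C$ that is positive on $x$, nonpositive on $T$, and zero elsewhere. We claim that some final triangle holds $x$.

The four original vertices support a circuit $D$ with all signs negative. They span $N$, so some circuit $C$ with $C(x)=+$ is supported on them and $x$. By (C3) there is a circuit $C' \le D \circ C$ with $C'(x)=+$. Its support cannot contain that of $D$, so some face of the tetrahedron holds $x$.

Next suppose that a circuit $C$ shows that $\kappa_1\kappa_2\kappa_3$ holds $x$, and that this triangle is bisected at $\kappa$. If $C$ vanishes on $\kappa_1$ or $\kappa_2$, then one of the two new triangles holds $x$. Otherwise, let $D$ be the circuit from \eqref{bisect}, which is positive on $\kappa_1,\kappa_2$ and negative on $\kappa_3,\kappa$. Eliminate $\kappa_1$ between $C$ and $D$ by (C2), obtaining $C'$ with $C'(x)=+$. If $C'(\kappa_2) \ne +$, then $\kappa\kappa_2\kappa_3$ holds $x$. If $C'(\kappa_2)=+$, eliminating $\kappa_2$ between $C$ and $C'$ shows that $\kappa_1\kappa\kappa_3$ holds $x$. The claim follows by induction.

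Let $p_x(N)$ be a vertex of a final triangle $T$ that holds $x$. If $\ip{p_x(N)}{\ell}>\eta$, then any covector over $\ell$ is positive on $T$. The circuit is nonzero on $T$ because $x$ is not a loop, so (C1) gives (c). In the situation of (d), the vector representing $x$ lies in the cone over $T$, and (d) follows.
\end{proof}

\begin{prop} \label{compare}
If $N \weak N'$, both are framed, and $x \notin K$ is a loop of neither, then $\abs{p_x(N)-p_x(N')} \le 2\eta$.
\end{prop}

\begin{proof}
Otherwise, a generic unit vector $\ell$ close to the direction of $p_x(N)-p_x(N')$ satisfies $\ip{p_x(N)}{\ell}>\eta$ and $\ip{p_x(N')}{\ell}<-\eta$. A covector $X'$ of $N'$ over $\ell$ has $X'(x)=-$. A covector $X \ge X'$ of $N$ also lies over $\ell$, since $X'$ has no zeros on $K$. So $X(x)=+$, a contradiction.
\end{proof}

\section{Main proof} \label{sec:main}

We first construct a system of real equations with a prescribed isolated set of solutions. We then transfer this set to a combinatorial Grassmannian. Fix $n \ge 5$, and write vectors of $\R^n$ as pairs in $\R^3 \times \R^{n-3}$.

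\subsection{Linkages}

\begin{defn}
A \emph{linkage} consists of the following.
\begin{enumerate}
\item A finite set $I$ of \emph{classes}, with pairwise linearly independent vectors $b_i \in \R^{n-3}$, $i \in I$.
\item A finite set $E$ of elements, each with a class $i(e)$ and an \emph{offset} $a_e \in \R^3$. We put $v_e=(a_e,b_{i(e)})$.
\item A family of pairwise disjoint ordered triples $(e,f,g)$ of elements, called \emph{ties}. The members of a tie lie in three different classes and satisfy $v_g=\alpha v_e+\beta v_f$ for some $\alpha,\beta$, which are necessarily nonzero.
\end{enumerate}
A \emph{displacement} is a point $u \in (\R^3)^I$, and we write $a_e(u)=a_e+u_{i(e)}$. It is a \emph{solution} if $a_e(u)$, $a_f(u)$, $a_g(u)$ are linearly dependent for every tie $(e,f,g)$.
\end{defn}

For distinct classes $i,j,k$ with $b_k=\alpha b_i+\beta b_j$, define the \emph{defect}
\[
\delta_{ijk}(u)=u_k-\alpha u_i-\beta u_j .
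\]
A tie $(e,f,g)$ on these classes has $a_g(u)=\alpha a_e(u)+\beta a_f(u)+\delta_{ijk}(u)$, so it imposes the equation
\begin{equation} \label{tie}
\det\bigl(a_e+u_i,\ a_f+u_j,\ \delta_{ijk}(u)\bigr)=0 .
\end{equation}
If $u_i$ is a linear function of $b_i$, then all defects vanish and $u$ is a solution. We are looking for solutions of a different kind.

Our linkage will depend on a parameter $\eps>0$. Only the offsets vary, and they tend to limits $a_e^0$ as $\eps \to 0$. Fix independent vectors $c_1,c_2 \in \R^3$, and call $c_1$, $c_2$, $c_1+c_2$ and $c_2-c_1$ \emph{special}. We add elements a few at a time, always maintaining the following condition.
\begin{enumerate}
\item[(G)] Any two of the $a_e^0$ are independent, three of them are dependent only if they form a tie, and none is parallel to a special vector.
\end{enumerate}
A tie with \emph{seed} $(q,q')$ on $i,j,k$ consists of three new elements with limiting offsets $q$, $q'$ and $\alpha q+\beta q'$. Offsets are independent of $\eps$ unless we say otherwise.

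Generic seeds in $\R^3 \times \R^3$ preserve (G). Moreover, for any special $c$ and any $s \ne 0$, the seeds preserving (G) are dense in
\[
\{(q,\ sc+tq) : q \in \R^3,\ t \in \R\}.
\]
Indeed, for generic $q$, the plane spanned by $q$ and $c$ contains no earlier $a_e^0$, and $q$ is neither parallel to a special vector nor in the span of two earlier $a_e^0$. There are then only finitely many lines in this plane that $q'$ and $\alpha q+\beta q'$ must avoid, and each of them excludes finitely many values of $t$.

\subsection{An anchor}

\begin{prop} \label{gadgets}
Let $i,j,k$ be distinct classes with $b_k=\alpha b_i+\beta b_j$.
\begin{enumerate}
\item[(a)] One can add ties, preserving (G), that are satisfied if and only if $\delta_{ijk}(u)=0$.
\item[(b)] Let $d_i,d_j,d_k \in \R^3$ be such that $c=d_k-\alpha d_i-\beta d_j$ is special. One can add ties, preserving (G), such that a displacement with $\delta_{ijk}(u) \ne 0$ satisfies them if and only if
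\[
u_i-\eps d_i, \quad u_j-\eps d_j, \quad u_k-\eps d_k \ \in \ \R c .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q=\R^3 \times \R^3$ in case (a), and let $Q=\{(q,sc+tq) : q \in \R^3,\ s,t \in \R\}$ in case (b). Add ties with seeds in $Q$ until every polynomial in $(q,q')$ of degree at most two that vanishes on the seeds vanishes on $Q$. This is possible: if some polynomial still fails this, then by density we can choose the next seed where it is nonzero, which lowers the dimension of the space of polynomials vanishing on the seeds. Write $\delta=\delta_{ijk}(u)$.

In case (a), the ties are satisfied if and only if $\det(q+u_i,q'+u_j,\delta)$ vanishes identically, that is, if and only if $\delta=0$.

In case (b), give the tie with seed $(q,q')$ the offsets
\[
a_e=q-\eps d_i, \qquad a_f=q'-\eps d_j, \qquad a_g=\alpha a_e+\beta a_f .
\]
Put $h=u-\eps d$ on the classes $i,j,k$, so that $\delta=\eps c+h_k-\alpha h_i-\beta h_j$. By \eqref{tie}, the ties are satisfied if and only if
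\begin{equation} \label{identity}
\det(q+h_i,\ sc+tq+h_j,\ \delta)=0 \qquad \text{for all } q,s,t.
\end{equation}
This holds if $h_i,h_j,h_k \in \R c$. Conversely, assume \eqref{identity} and $\delta \ne 0$. The terms linear in $q$ in the coefficients of $s$, $t$ and $1$ give
\[
\det(q,c,\delta)=\det(h_i,q,\delta)=\det(q,h_j,\delta)=0 \qquad \text{for all } q.
\]
Hence $c$, $h_i$ and $h_j$ lie in $\R\delta$. So $\delta$, $h_i$ and $h_j$ lie in $\R c$, and then so does $h_k$.
\end{proof}

The ties in (b) leave each of three classes free to slide along a line, and in particular they allow the defect to shrink to zero. Three such families can prevent each other from sliding.

An \emph{anchor} consists of four classes $1,2,3,4$ with $b_3=b_1+b_2$ and $b_4=b_2-b_1$, together with the ties of Proposition~\ref{gadgets}(b) on the triples $(1,2,3)$, $(1,2,4)$ and $(1,3,4)$, for
\[
d_1=d_2=0, \qquad d_3=c_1, \qquad d_4=c_2 .
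\]
The three special vectors involved are $c_1$, $c_2$ and $c_2-c_1$. A displacement \emph{engages} the anchor if $\delta_{123}$, $\delta_{124}$ and $\delta_{134}$ are all nonzero.

\begin{prop} \label{anchor}
A displacement engages the anchor and satisfies its ties if and only if
\[
(u_1,u_2,u_3,u_4)=(0,\ 0,\ \eps c_1,\ \eps c_2).
\]
\end{prop}

\begin{proof}
Each class $i$ belongs to at least two of the three triples, so $u_i-\eps d_i$ lies on two different lines through the origin and is zero. Conversely, at $u=\eps d$ the three defects are $\eps c_1$, $\eps c_2$ and $\eps(c_2-c_1)$, and the ties are satisfied.
\end{proof}

\subsection{Encoding an algebraic set}

Let $\Delta$ have vertex set $\{1,\dotsc,m\}$, and put
\[
Z_0=\Bigl\{\xi \in \R^m : \sum_j \xi_j^2=1, \ \prod_{j \in F}\xi_j=0 \text{ for each non-face } F \text{ of } \Delta\Bigr\}.
\]
The map $\xi \mapsto (\xi_j^2)$ sends $Z_0$ onto the standard realization of $\Delta$, and taking square roots gives a continuous section. So $\Delta$ is a retract of $Z_0$.

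\begin{prop} \label{encode}
There is a linkage depending on $\eps$ and satisfying (G), and for each $\eps>0$ a set $Z_\eps$ of solutions, such that the following hold.
\begin{enumerate}
\item[(a)] $Z_\eps$ is semialgebraic, homeomorphic to $Z_0$, and open in the set of all solutions.
\item[(b)] $\max_{u \in Z_\eps}\abs{u} \to 0$ as $\eps \to 0$.
\item[(c)] The $b_i$ span $\R^{n-3}$, and each class has four elements that belong to no tie and whose offsets are constant and positively span $\R^3$.
\end{enumerate}
\end{prop}

We call the elements in (c) \emph{free}.

\begin{proof}
Begin with an anchor, and consider only displacements that engage it. A \emph{register} is a class $i$ with $b_i=b_2+\theta_i b_1$, where different registers have different $\theta_i \in \R$. Its \emph{content} is $u_i$. By Proposition~\ref{anchor}, $u_1=0$, and the classes $2,3,4$ are registers with contents $0$, $\eps c_1$, $\eps c_2$. We can perform the following operations.

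\emph{Equality.} For distinct registers $j,k$ we have $\delta_{1jk}=u_k-u_j$. By Proposition~\ref{gadgets}(a) we can require their contents to be equal. In particular, we can copy any content to a new register with any unused value of $\theta$.

\emph{Linear combinations.} Given contents $w,w'$ and a real number $\lambda \ne 0,1$, choose three unused values with $\theta_k=\lambda\theta_i+(1-\lambda)\theta_j$. Copy $w$ to $i$ and $w'$ to $j$, and require $\delta_{ijk}=0$. Then $k$ has content $\lambda w+(1-\lambda)w'$. Since $0$ is a content, this gives all scalar multiples, then all sums, and so all linear combinations.

\emph{Determinants.} Let $j$ have content $w$, let $w'$ be another content, and store $w+w'$ in a new register $k$. By \eqref{tie}, one tie on $(1,j,k)$ with seed $(q,q')$ imposes
\begin{equation} \label{det}
\det(q,\ q'+w,\ w')=0 .
\end{equation}

\emph{Lines.} Let $c$ be special. Use \eqref{det} with $w=0$ and two seeds of the form $(q,c+tq)$. By (G) these span different planes, so the two equations say that $w' \in \R c$.

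\emph{Scalars.} A scalar variable $\xi$ is represented by two new registers. We require their contents to lie in $\R c_1$ and $\R c_2$, and their sum to lie in $\R(c_1+c_2)$. The contents are then $\xi c_1$ and $\xi c_2$ for an arbitrary $\xi \in \R$. Registers $3$ and $4$ represent the scalar $\eps$. The first two operations let us impose any homogeneous linear equation on scalars.

\emph{Products.} Given scalars $\xi,\xi',\xi''$, use \eqref{det} with $w=\xi c_2$, $w'=\xi' c_1+\xi'' c_2$, and a seed $(q,c_1+tq)$ with $\det(q,c_1,c_2) \ne 0$. The equation becomes $(\xi''-\xi\xi')\det(q,c_1,c_2)=0$, that is, $\xi''=\xi\xi'$.

Introduce scalars $\xi_1,\dotsc,\xi_m$. With auxiliary scalars for the products, impose $\sum_j \xi_j^2=\eps^2$, and $\prod_{j \in F}\xi_j=0$ for each non-face $F$. If $n>5$, add further anchors in generic planes of $\R^{n-3}$ until the $b_i$ span. Finally add the free elements, choosing their offsets generically near a positively spanning quadruple.

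Let $Z_\eps$ be the set of solutions that engage all the anchors. This is an open condition. Such solutions correspond bijectively to the points $\xi \in \eps Z_0$, and each $u_i$ is a fixed polynomial in $\xi$ and $\eps$ with no constant term. This proves (a) and (b).
\end{proof}

\subsection{Splitting the ties}

An exact dependence does not survive perturbation, so we replace each tie by a narrow two-sided version. Fix $\nu \in \R^3$ outside every plane spanned by two of the $a_e^0$, and let $0<\sigma \le 1$. Let $\widehat E$ be obtained from $E$ by replacing the third member $g$ of each tie by two elements $g^+$ and $g^-$ of the same class, with offsets
\[
a_{g^\pm}=a_g \pm \sigma\nu .
\]
For $x \in \widehat E$, let $\bar x \in E$ be the element it came from. We define $v_x$ and $a_x(u)$ as before.

The next proposition will show that the solutions in $Z_\eps$ are strong images.

\begin{prop} \label{signs}
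For all sufficiently small $\eps,\sigma>0$ and all $u \in Z_\eps$, the following hold.
\begin{enumerate}
\item[(a)] Any three of the vectors $a_x(u)$, $x \in \widehat E$, are independent.
\item[(b)] For every unit vector $\ell \in \R^3$ there is $y \in \R^{n-3}$ such that
\[
\sign\ip{v_x}{(\ell,y)}=\sign\ip{a_x(u)}{\ell} \qquad \text{for all } x \in \widehat E .
\]
\end{enumerate}
\end{prop}

\begin{proof}
As $\eps,\sigma \to 0$, we have $a_x(u) \to a^0_{\bar x}$ uniformly in $u \in Z_\eps$. So (G) gives (a), except for triples of the form $g^+,g^-,x$ and triples $e,f,g^\pm$ coming from a tie. Their determinants are
\[
-2\sigma\det(a_g(u),\nu,a_x(u)) \qquad \text{and} \qquad \pm\sigma\det(a_e(u),a_f(u),\nu),
\]
where the second formula uses that $u$ is a solution. Both are nonzero for small $\eps,\sigma$, by the choice of $\nu$.

Suppose that (b) fails along a sequence of $\eps,\sigma,u,\ell$ with $\eps,\sigma \to 0$. We may assume that $\ell \to \ell_0$. Let $S$ be the set of $e \in E$ with $\ip{a_e^0}{\ell_0}=0$. For any choice of $y$ with $y \to 0$, the signs in (b) eventually agree for all $x$ with $\bar x \notin S$. It remains to choose $y \to 0$ so that they agree when $\bar x \in S$. By (G), either $\abs{S} \le 2$ or $S$ is a tie.

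If $\abs{S} \le 2$, choose $y$ with $\ip{b_i}{y}=\ip{u_i}{\ell}$ for the at most two classes $i$ that meet $S$. Since these $b_i$ are independent and $u \to 0$, we can do so with $y \to 0$. Then $\ip{v_x}{(\ell,y)}=\ip{a_x(u)}{\ell}$ whenever $\bar x \in S$.

Now let $S$ be a tie $(e,f,g)$ with $v_g=\alpha v_e+\beta v_f$. Since $u$ is a solution, $a_g(u)=\alpha' a_e(u)+\beta' a_f(u)$, where $\alpha' \to \alpha$ and $\beta' \to \beta$. Choose $y$ with
\[
\ip{v_e}{(\ell,y)}=\frac{\alpha'}{\alpha}\ip{a_e(u)}{\ell}, \qquad \ip{v_f}{(\ell,y)}=\frac{\beta'}{\beta}\ip{a_f(u)}{\ell}.
\]
The right-hand sides tend to zero, as do $\ip{a_e}{\ell}$ and $\ip{a_f}{\ell}$, so again we can take $y \to 0$. The signs eventually agree on $e$ and $f$. Moreover $\ip{v_g}{(\ell,y)}=\ip{a_g(u)}{\ell}$. Adding $\pm\sigma\ip{\nu}{\ell}$ to both sides shows that the signs agree on $g^\pm$.
\end{proof}

We now fix $\eps$, and write $Z=Z_\eps$. We take $\eps$ so small that Proposition~\ref{signs} applies for all small $\sigma$, and that for every $u \in Z$ and every class, the vectors $a_e(u)$ of the free elements positively span $\R^3$ and any three of the vectors $a_e(u)$, $e \in E$, in that class are independent.

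For $u$ near $Z$, define $\pi(u) \in (S^2)^{\widehat E}$ by
\[
\pi(u)_x=a_{\bar x}(u)/\abs{a_{\bar x}(u)},
\]
and let $P=\pi(Z)$. These do not depend on $\sigma$. We measure distance in $(\R^3)^{\widehat E}$ by the maximum over the coordinates $x \in \widehat E$.

\begin{prop} \label{rho}
The map $\pi:Z \to P$ is a homeomorphism. There is $\rho>0$ such that the $3\rho$-neighborhood of $P$ in $(\R^3)^{\widehat E}$ retracts onto $P$, and every $p \in (S^2)^{\widehat E}$ in this neighborhood has the following properties.
\begin{enumerate}
\item[(a)] For every unit vector $\ell$, every class has an element $x$ with $\ip{p_x}{\ell}<-\rho$.
\item[(b)] If $f$ is free and $x \ne f$ is in the same class, there is a unit vector $\ell$ with $\ip{p_f}{\ell}>\rho$ and $\ip{a_f-a_{\bar x}}{\ell}<-\rho$.
\item[(c)] Suppose that $p_x$, $p_{x'}$ and $a_{\bar x}-a_{\bar x'}$ are dependent whenever $x$ and $x'$ are in the same class. Then $p=\pi(u)$ for some displacement $u$. If $u$ is a solution, then $u \in Z$.
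\end{enumerate}
\end{prop}

\begin{proof}
Properties (a) and (b) follow from our choice of $\eps$ and the compactness of $Z$. For (b), note that $a_f-a_{\bar x}=a_f(u)-a_{\bar x}(u)$ is not parallel to $a_f(u)$ for $u \in Z$.

For (c), fix two free elements $e,f$ in each class $i$. Near $P$, the vectors $p_e$ and $p_f$ are independent, so the hypothesis gives unique $s,t$ with $a_e-a_f=sp_e-tp_f$. Put
\[
u_i=sp_e-a_e=tp_f-a_f .
\]
This formula is continuous in $p$, and it recovers $u$ from $\pi(u)$ for $u \in Z$. Hence $\pi$ is injective on $Z$. Also, for small $\rho$, the displacement $u$ is as close to $Z$ as we wish, $s$ and $t$ are positive, and $p$ is close to $\pi(u)$.

For any other $x$ in the class, the hypothesis places $p_x$ in the plane spanned by $a_e(u)$ and $a_{\bar x}(u)$, and in the plane spanned by $a_f(u)$ and $a_{\bar x}(u)$. These planes are distinct, so $p_x=\pm\pi(u)_x$, and the sign is positive by closeness. Thus $p=\pi(u)$. Since $Z$ is compact and open in the set of solutions, every solution close enough to $Z$ belongs to $Z$.

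Finally, $Z$ is compact and semialgebraic, so it can be triangulated \cite[Thm.\ 9.2.1]{BCR98}. Thus $P$ is compact and locally contractible, and hence is a retract of a neighborhood \cite[Thm.\ A.7]{Hat02}.
\end{proof}

\subsection{A uniform realizable oriented matroid}

Define constants
\[
A=\abs{\nu}+\max_{e \in E}\abs{a_e}, \qquad \gamma=\min_{\abs{y}=1}\max_{i \in I}\abs{\ip{b_i}{y}}>0, \qquad B=1+4A/\gamma .
\]
We make four choices, in the following order.
\begin{enumerate}
\item Choose $\eta>0$ and then $\sigma>0$ so that
\begin{equation} \label{small}
(8A+2)\eta+\sigma\abs{\nu}<\rho,
\end{equation}
Proposition~\ref{signs} applies, and the unit vector in the direction of $a_x(u)$ is within $\eta$ of $\pi(u)_x$ for all $u \in Z$ and $x \in \widehat E$.
\item Choose a frame $K$ by Proposition~\ref{frame}, where $Y$ is the set of differences $a_x-a_{x'}$ for distinct $x,x' \in \widehat E$ in the same class.
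\item Choose $\tau>0$ with $\tau \le \min(\sigma^2,\ \gamma/4,\ \eta/(1+B))$, small enough for Proposition~\ref{perturb} below.
\item Choose vectors $\tilde v_\kappa$ within $\tau$ of $(\kappa,0)$ for $\kappa \in K$, and $\tilde v_x$ within $\tau$ of $v_x$ for $x \in \widehat E$, so that any $n$ of them are independent.
\end{enumerate}
Let $M$ be the oriented matroid of these vectors, on the ground set $K \sqcup \widehat E$. It is realizable and uniform of rank $n$. For $u \in Z$, let $N(u)$ be the oriented matroid of the vectors $\kappa \in K$ and $a_x(u)$, $x \in \widehat E$, in $\R^3$.

\begin{prop} \label{perturb}
If $\tau$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] If $\abs{\ell}=1$ and $\abs{y} \le B$, then the covector of $M$ given by $(\ell,y)$ restricts to a nonzero covector of the oriented matroid of $K$.
\item[(b)] $N(u) \in \mc G(3,M)$ for all $u \in Z$.
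\end{enumerate}
\end{prop}

\begin{proof}
Since any three vectors of $K$ are independent, there is $\mu>0$ such that for each unit vector $\ell$, at most two $\kappa \in K$ have $\abs{\ip{\kappa}{\ell}} \le \mu$. We can change $\ell$ by $O(\tau)$ to a vector $\ell'$ with $\ip{\kappa}{\ell'}=\ip{\tilde v_\kappa}{(\ell,y)}$ for these $\kappa$. For small $\tau$, these two quantities have the same nonzero sign for all other $\kappa$. This proves (a).

Let $X$ be a nonzero covector of $N(u)$. By Proposition~\ref{signs}(b), it is a covector of the unperturbed configuration formed by the $(\kappa,0)$ and the $v_x$. Its zero set contains at most two elements of $K$ and, by Proposition~\ref{signs}(a), at most two elements of $\widehat E$.

The corresponding unperturbed vectors are independent. Indeed, the $b_i$ are nonzero and pairwise independent, so a dependence would involve two elements $x,x'$ of the same class. It would then put $a_x-a_{x'}$ in the span of two vectors of $K$, contrary to Proposition~\ref{frame}(a).

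A covector with an independent zero set persists under all sufficiently small perturbations, since the equations for its zeros retain a nearby solution. There are only finitely many sign vectors $X$ to consider, so (b) follows.
\end{proof}

\subsection{A special set $\mc C$}

If $N \in \mc G(3,M)$ is framed and has no loops in $\widehat E$, then Proposition~\ref{frame} gives it a \emph{position} $p(N)=(p_x(N))_{x \in \widehat E}$. We say that such an $N$ is \emph{placed within} $\lambda$ if $p(N)$ is at distance at most $\lambda$ from $P$.

\begin{defn}
Let $\mc C$ be the set of all $N \in \mc G(3,M)$ that are placed within $\rho$.
\end{defn}

For $u \in Z$, Proposition~\ref{frame}(d) and the choice of $\sigma$ give
\begin{equation} \label{near}
\abs{p(N(u))-\pi(u)} \le 2\eta,
\end{equation}
so $N(u) \in \mc C$. To prove that $\mc C$ is a union of components, we first show that a weak map cannot destroy the frame or create a loop.

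\begin{prop} \label{nocollapse}
Let $N$ be placed within $2\rho$, and let $N' \in \mc G(3,M)$ satisfy $N \weak N'$, where possibly $N'=N$.
\begin{enumerate}
\item[(a)] Every nonzero covector $X'$ of $N'$ is given by some $z=(\ell',y)$ with $\abs{\ell'}=1$ and $\abs{y} \le B$.
\item[(b)] $N'$ is framed. If $X'$ in (a) lies over $\ell$, then $\abs{\ell-\ell'} \le 4\eta$.
\item[(c)] $N'$ has no loops in $\widehat E$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Proof of (a).} Since $X'$ is a covector of $M$, it is given by some $z=(\ell',y) \ne 0$. Suppose that $\abs{y}>B\abs{\ell'}$. Choose a class $i$ with $\abs{\ip{b_i}{y}} \ge \gamma\abs{y}$. For $x$ in this class,
\[
\abs{\ip{\tilde v_x}{z}-\ip{b_i}{y}} \le A\abs{\ell'}+\tau\abs{z}<\gamma\abs{y}.
\]
So, after negating if necessary, $X'$ is positive on the whole class. The same is then true of a covector $X \ge X'$ of $N$. But $X$ lies over some unit vector, so Propositions~\ref{rho}(a) and~\ref{frame}(c) show that it is negative on some element of the class. This contradiction gives $\abs{y} \le B\abs{\ell'}$, and we may scale $z$.

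\emph{Proof of (b).} By (a) and Proposition~\ref{perturb}(a), every nonzero covector of $N'$ restricts to a nonzero covector of the oriented matroid of $K$. Hence $N'|_K$ has rank three and is a strong image of that oriented matroid, so the two are equal.

If $\abs{\ell-\ell'}>4\eta$, choose $\kappa \in K$ within $\eta$ of $(\ell-\ell')/\abs{\ell-\ell'}$. Then $\ip{\kappa}{\ell}>\eta$ and $\ip{\kappa}{\ell'}<-\eta$. The first inequality gives $X'(\kappa)=+$. The second gives $X'(\kappa)=-$, because $\tau\abs{z} \le \eta$. This is a contradiction.

\emph{Proof of (c).} Suppose that $x \in \widehat E$ is a loop of $N'$, and let $f \ne x$ be a free element of its class. Choose $\ell$ as in Proposition~\ref{rho}(b) for $p=p(N)$. We may take $\ell$ generic. Let $X'$ be a covector of $N'$ over $\ell$, given by $z$ as in (a). Then $\ip{\tilde v_x}{z}=0$, so (b) and \eqref{small} give
\[
\ip{\tilde v_f}{z}=\ip{\tilde v_f-\tilde v_x}{z} \le \ip{a_f-a_{\bar x}}{\ell}+8A\eta+\sigma\abs{\nu}+2\eta<0 .
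\]
Thus $X'(f)=-$. A covector $X \ge X'$ of $N$ lies over $\ell$, and $\ip{p_f(N)}{\ell}>\eta$, so $X(f)=+$. This is a contradiction.
\end{proof}

Next we show that the position cannot drift away from $P$.

\begin{prop} \label{improve}
If $\eta$ and $\sigma$ are small enough, then every $N \in \mc G(3,M)$ that is placed within $2\rho$ is placed within $\rho$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of the choices 1--4, with $\eta,\sigma \to 0$, and of oriented matroids $N$ whose positions are at distance between $\rho$ and $2\rho$ from $P$. Passing to a subsequence, we may assume that $p(N) \to p$. We will show that $p \in P$, which is a contradiction.

Let $\ell$ be a unit vector orthogonal to none of the $p_x$. For each term of the sequence, take a covector of $N$ over $\ell$. By Proposition~\ref{nocollapse}, it is given by some $z=(\ell',y)$ with $\abs{z} \le 1+B$ and $\ell' \to \ell$. By Proposition~\ref{frame}(c), eventually
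\begin{equation} \label{limit}
\sign\ip{\tilde v_x}{z}=\sign\ip{p_x}{\ell} \qquad \text{for all } x \in \widehat E .
\end{equation}

Let $x$ and $x'$ be in the same class. If $p_x$, $p_{x'}$ and $a_{\bar x}-a_{\bar x'}$ were independent, we could choose $\ell$ with
\[
\ip{p_x}{\ell}>0, \qquad \ip{p_{x'}}{\ell}<0, \qquad \ip{a_{\bar x}-a_{\bar x'}}{\ell}<0 .
\]
Then $\ip{\tilde v_x-\tilde v_{x'}}{z}$ would be eventually positive by \eqref{limit}, while its limit $\ip{a_{\bar x}-a_{\bar x'}}{\ell}$ is negative. So these three vectors are dependent. By Proposition~\ref{rho}(c), $p=\pi(u)$ for some displacement $u$. In particular, $p_{g^+}=p_{g^-}$ for every tie $(e,f,g)$.

Suppose that $u$ violates a tie $(e,f,g)$ with $v_g=\alpha v_e+\beta v_f$. Then $p_e$, $p_f$ and $p_{g^+}$ are independent, so we can choose $\ell$ with
\[
\alpha\ip{p_e}{\ell}>0, \qquad \beta\ip{p_f}{\ell}>0, \qquad \ip{p_{g^+}}{\ell}<0, \qquad \ip{\nu}{\ell} \ne 0 .
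\]
By \eqref{limit}, both of the numbers
\[
\ip{\tilde v_{g^\pm}-\alpha\tilde v_e-\beta\tilde v_f}{z}=\pm\sigma\ip{\nu}{\ell'}+O(\tau)
\]
are eventually negative. But $\tau \le \sigma^2$, so after division by $\sigma$ they tend to $\pm\ip{\nu}{\ell}$, and one of these limits is positive. Hence $u$ is a solution. By Proposition~\ref{rho}(c), $u \in Z$, so $p \in P$.
\end{proof}

We fix the choices 1--4 so that Proposition~\ref{improve} holds.

\subsection{Proof that $\mc G(3,M)$ is disconnected}

\begin{prop} \label{closed}
The set $\mc C$ is a nonempty union of connected components of $\mc G(3,M)$, and it contains no linear image.
\end{prop}

\begin{proof}
It is nonempty because it contains the $N(u)$. Let $N \in \mc C$, and let $N' \in \mc G(3,M)$ be comparable to $N$. If $N \weak N'$, then $N'$ is framed and has no loops in $\widehat E$ by Proposition~\ref{nocollapse}. If $N' \weak N$, the same is true because every basis of $N$, and in particular every triple in $K$, is a basis of $N'$ with the same orientation. In either case, Proposition~\ref{compare} shows that $N'$ is placed within $\rho+2\eta \le 2\rho$. By Proposition~\ref{improve}, $N' \in \mc C$. So $\mc C$ is a union of components.

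Given any realization of $M$, some surjection $\R^n \to \R^3$ kills the vector representing an element of $K$. The resulting linear image is not framed, so it is not in $\mc C$. By Proposition~\ref{linear}, no linear image is in $\mc C$.
\end{proof}

\begin{prop} \label{retract}
The space $Z$ is a homotopy retract of the order complex $\abs{\mc C}$.
\end{prop}

\begin{proof}
We map $Z$ to $\abs{\mc C}$ in the way that a real Grassmannian is usually mapped to a combinatorial one \cite{AD02}. The sets on which $N(u)$ is constant form a finite semialgebraic partition of $Z$. By \cite[Thm.\ 9.2.1]{BCR98}, there is a triangulation of $Z$ such that $N(u)$ has a constant value $N_s$ on each open simplex $s$. If $s'$ is a face of $s$, then $N_s \weak N_{s'}$. So $s \mapsto N_s$ is order-preserving, and it defines a simplicial map $\psi$ from the barycentric subdivision of $Z$ to $\abs{\mc C}$.

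Define $\varphi:\abs{\mc C} \to (\R^3)^{\widehat E}$ by extending $N \mapsto p(N)$ linearly over each simplex. By Proposition~\ref{compare}, its image lies within $\rho+2\eta$ of $P$. We may therefore compose it with the retraction $R$ of Proposition~\ref{rho}.

If $u$ lies in the open simplex $s$, then $\varphi\psi(u)$ is a convex combination of points $p(N_{s'})$ for faces $s'$ of $s$. By Proposition~\ref{compare}, each of these points is within $2\eta$ of $p(N_s)=p(N(u))$. By \eqref{near}, $\varphi\psi(u)$ is within $4\eta$ of $\pi(u)$. So the straight-line homotopy from $\varphi\psi$ to $\pi$ stays in the domain of $R$, and $\pi^{-1}R\varphi\psi$ is homotopic to the identity of $Z$.
\end{proof}

The complex $\Delta$ is a retract of $Z_0$, which is homeomorphic to $Z$. Theorem~\ref{main} now follows from Propositions~\ref{closed} and~\ref{retract}.

\end{document}
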